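# About a universal mechanical thermometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldovin, Puglisi, Sarracino and Vulpiani gave numerical evidence that a mechanical thermometer can be tailored to each of three difficult classes of systems: Fermi-Pasta-Ulam (FPU) chains, long-range systems and systems at negative temperature. We prove that one thermometer works for all three, and more generally for smooth Hamiltonians with summable couplings. We assume neither ergodicity nor equivalence of ensembles. We show that: 1) a thermometer with one degree of freedom, attached to $n$ particles, reads the microcanonical temperature, of either sign, with an error of order $n^{-1/2}+t^{-1/2}$ at all times $t$, uniformly for large systems; 2) no thermometer can improve the rate $n^{-1/2}$ on this class; 3) two ordinary harmonic oscillators, coupled through positions only, can read a negative temperature while taking a bounded energy from the system. For the rotator chain of those authors, this last reading persists longer than any power of the oscillators' frequency. A quadratic kinetic energy therefore does not prevent the measurement of negative temperatures.

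## 1. Introduction

We trust a thermometer because its scale does not depend on the body it touches. In mechanical terms, a small Hamiltonian system should forget its initial state and sample a distribution fixed only by the temperature of a large one. It should do so in a time, and with an exchange of energy, that do not grow with the size of the large system.

Baldovin, Puglisi, Sarracino and Vulpiani [1] tested this property in three situations where the textbook argument is in doubt. In the FPU chain ergodicity is not known, and relaxation at low energy is very slow. With long-range forces the canonical and microcanonical temperatures may differ. At negative temperature an ordinary thermometer drains a macroscopic amount of energy. In each case their simulations identified a suitable thermometer. From the third case they concluded that the thermometer must have bounded energy, so that its kinetic part cannot be quadratic. The same view is found in [2] and in the review [3]. Later numerical and heuristic studies treated long-range reservoirs [4] and Langevin equations at negative temperature [5].

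The available theorems concern special baths. For harmonic baths there is a developed theory [6, 7]. A recent result is that of Bonetto and Maiocchi [8], who show that an oscillator in resonance with a harmonic chain thermalizes up to corrections in the coupling. In collisional models [9, 10, 11] the probe meets, by assumption, a fresh and independent partner at each step. The universal quantum thermometer of Joye and Merkli [12] postulates equal probabilities for all transitions at fixed energy. None of these results covers the deterministic motion of an isolated, nonlinear, interacting system, and we know of no published proof for the three models of [1].

Here we give such a proof for a class that contains all three models (Theorem 1). The thermometer touches a few randomly chosen particles in turn. The dynamics is autonomous and Hamiltonian, and the coupling is not sent to zero. We then realize the device with two harmonic oscillators (Theorem 2), which removes the restriction on the kinetic energy.

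Several ingredients are borrowed. Successive contacts, and the role of Liouville's theorem in them, come from collisional models [9, 10, 11]. We also use Rugh's expression of the temperature as a divergence [13], the resolvent method of Kipnis and Varadhan [14], local energy estimates in the style of [15], and classical averaging [16]. The idea that many degrees of freedom can replace ergodicity is Khinchin's [17], and was invoked in [1].

Section 2 defines the thermometer and proves Theorem 1 from three lemmas. Section 3 treats the three classes of systems, and contains the part of the proof that depends on the interactions. Conclusions are in Section 4, and two longer arguments are in the Appendices.

## 2. Which temperature, and how to read it

### 2.1 Systems and their temperature

We set $k_B=1$ and consider, with $X=(Q,P)$,

$$H_S(X)=\sum_{i=1}^N g(P_i)+V(Q_1,\dots,Q_N).$$

Positions and momenta may be real numbers or angles. The functions $g$ and $V$ are smooth and nonnegative, and $g'\neq0$ almost everywhere. For a constant $L$ independent of $N$ we require $|g''|,|g'''|\le L$ and $\int e^{-H_S}dX\le e^{LN}$. The potential is of one of two kinds.

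- **(a) Summable couplings.** There is a symmetric matrix $A$ with $\sup_Q|\partial_i\partial_jV|\le A_{ij}$ and $\sum_jA_{ij}\le L$. No geometry, range or translation invariance is prescribed.
- **(b) FPU chain.** Here $g=P^2/2$ and $V=\sum_{i=0}^N v(Q_{i+1}-Q_i)$, with $Q_0=Q_{N+1}=0$. The function $v$ is a quartic polynomial with positive leading coefficient. Adding a constant, we take $v\ge1$.

Writing $|\cdot|$ for phase-space volume, the entropy per particle is

$$s(u)=\lim_{\delta\to0}\lim_{N\to\infty}\frac1N\ln\big|\{|H_S/N-u|\le\delta\}\big|.$$

It is enough that the upper and lower limits in $N$ agree as $\delta\to0$. We call $u$ *regular* if $s$ exists and is finite near $u$, and is differentiable at $u$. The inverse temperature is then

$$\beta=s'(u),$$

which may be positive, zero or negative. Concavity of $s$ is not required. In an open interval where $s$ exists and is finite, all but countably many energies are regular (Appendix A).

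As in [1], the system is in equilibrium before the measurement. We take $X(0)$ uniform in the shell $\Sigma_w=\{|H_S-Nu|\le w\}$, for any fixed $w>0$.

### 2.2 A thermometer with one degree of freedom

The thermometer has a coordinate $z$ on a ring, a conjugate momentum $I\in(0,1)$, and energy $H_T=I$. The ring consists of $n$ cells. Cell $k$ begins at $z_k$ and is made of a *contact* of length $\tau_k$ followed by a *gap* of length $\ell_k$.

Fix a smooth nonzero function $\chi$, supported in $[0,1]$ and symmetric about $1/2$, with $0\le\chi\le1$. The total Hamiltonian is $H=H_S+H_T+\epsilon H_I$, where $0<\epsilon\le1/2$ and

$$H_I=\sum_{k=0}^{n-1}f_k(z,I)\cos(Q_{j_k}-\alpha_k),\qquad f_k=\lambda_k\,I(1-I)\,\chi\Big(\frac{z-z_k}{\tau_k}\Big).\tag{1}$$

The labels $c_k=(j_k,\alpha_k,\lambda_k,\tau_k,\ell_k)$ are drawn once, independently and uniformly, from

$$\{1,\dots,N\}\times[0,2\pi]\times[-1,1]\times(0,1]\times[1,4].$$

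We call them the *design*. It uses no information on $g$, $V$ or $u$.

Put $y=\ln[I/(1-I)]$ and $a=\cos(Q_j-\alpha)$. In a contact that begins at $z=0$,

$$\dot z=1+\epsilon\lambda(1-2I)\chi(z/\tau)\,a,\qquad \dot y=-\frac{\epsilon\lambda}{\tau}\chi'(z/\tau)\,a.\tag{2}$$

Thus $I$ stays in $(0,1)$ and $1/2\le\dot z\le3/2$. A contact lasts at most 2 time units, and a whole cell between 1 and 6. The forces on the system are bounded by 1.

Initially $z=z_0$, and $I$ is independent of $X$ with any bounded density. Let $I_k$ be the value of $I$ on entering the $k$-th cell, counting on through successive revolutions. The reading is the mean of $\varphi(I_k)$, for a function $\varphi$. Up to end terms, this is the temporal average of $\varphi(I)$ over the times spent in the last unit length of each gap.

Let $\pi_\beta$ be the probability distribution on $(0,1)$ with density proportional to $e^{-\beta I}$. The symbol $\mathbb E$ averages over initial conditions and designs.

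**Theorem 1.** *Let $u$ be regular and $\varphi$ Lipschitz. There is a constant $C$ such that, for every $n$,*

$$\limsup_{N\to\infty}\ \sup_{K\ge1}\ \min(K,n)\ \mathbb E\Big(\frac1K\sum_{k=0}^{K-1}\varphi(I_k)-\int\varphi\,d\pi_\beta\Big)^2\le C.\tag{3}$$

*Moreover $|H_S(t)-H_S(0)|<1$ at all times.*

For $\varphi(I)=I$ the reading approaches

$$m(\beta)=\frac1\beta-\frac1{e^\beta-1},\qquad m(0)=\frac12 .$$

This function decreases strictly from 1 to 0 on the real line, so it provides one scale for all systems. The supremum over $K$ in (3) is taken *before* the limit in $N$. The bound therefore covers arbitrarily long times for a finite system.

### 2.3 Why the thermometer works

Below, $C$ and $c$ are positive constants independent of $N$, and $o(1)$ refers to $N\to\infty$.

The first lemma says that a few randomly chosen particles hardly influence each other in a fixed time. It is proved in Sections 3.1 and 3.2.

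**Lemma 1.** *Fix $n,t_0,F,\eta$. There are $C$ and $\zeta_N\to0$ with the following property. For large $N$ and every $X$ with $H_S(X)\le(u+1)N$, the statement below holds with probability at least $1-\eta$ over $j_0,\dots,j_{n-1}$.*

*Take any two motions starting from $X$, up to changes of the momenta of Euclidean length at most 1. Let them be driven by arbitrary forces $F_k(t)$ on the particles $j_k$, with $|F_k|\le F$. Then for $t\le t_0$ both satisfy $|\dot Q_{j_k}|+|\ddot Q_{j_k}|\le C$, and their differences satisfy*

$$|\delta Q_{j_k}(t)|\le C\,\Pi_k(t)+\zeta_N\sum_{l\ne k}\Pi_l(t)+C|\delta P(0)|,\qquad \Pi_k(t)=\sup_{t'\le t}\Big|\int_0^{t'}\delta F_k\Big|.\tag{4}$$

The second lemma is static, and is proved in Appendix A. Let $\mu_w$ be the uniform distribution on $\Sigma_w$. Let $\nu_w$ be the uniform distribution on the pairs $(X,I)$ with $|H_S+I-Nu|\le w$.

Call a sequence of uniformly bounded functions $\mathcal F(X,I)$ *flat* if a change of the momenta of Euclidean length $O(N^{-1/2})$ changes $\mathcal F$ by $o(1)$. This must hold uniformly in $I$ and in $X$ with $H_S\le(u+1)N$.

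**Lemma 2.** *Let $u$ be regular and $w,w'>0$.*

1. *The ratio $|\Sigma_{w'}|/|\Sigma_w|$ stays bounded as $N\to\infty$.*
2. *For some $\kappa>0$, the set $\Lambda=\{X:\sum_i\min(1,g'(P_i)^2)\ge\kappa N\}$ has $\nu_w$-probability $1-o(1)$.*
3. *If $\mathcal F$ is flat, then $\int\mathcal F\,d\nu_w=\int\mathcal F\,d\mu_w\,d\pi_\beta+o(1)$.*

The third lemma says that a contact does exchange energy.

**Lemma 3.** *There are $c,\delta>0$ with the following property. Let $N$ be large, let $X\in\Lambda$ with $H_S(X)\le(u+1)N$, and let $y$ be arbitrary. After one random contact, the law of the new value $y'$ is at least $c$ times Lebesgue measure on $[y-\delta,y+\delta]$.*

*Proof.* At least a fraction $\kappa/2$ of the particles have $g'(P_j)^2\ge\kappa/2$. Apply Lemma 1 with $n=1$, $t_0=2$ and $\eta=\kappa/4$. At least a fraction $\kappa/4$ of the particles satisfy both this inequality and the conclusion of Lemma 1. Take such a $j$, and take $\alpha$ with $|\sin(Q_j-\alpha)|\ge1/2$.

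Let $a_0(t)$ be $a$ along the uncoupled motion. Then $|\dot a_0(0)|\ge c$ and $|\ddot a_0|\le C$. Hence, for a small fixed $\tau_*$ and all $\tau\in[\tau_*/2,\tau_*]$,

$$\Big|\int\chi(t/\tau)\,\dot a_0(t)\,dt\Big|\ge c.$$

These choices of $(j,\alpha,\tau)$ have probability bounded below. For them, (2), (4) and Gronwall's inequality show that $z(t)$, $y(t)$ and $Q_j(t)$ are Lipschitz in $\lambda$, with a uniform constant. Substituting in (2) and integrating by parts,

$$y'-y=\epsilon\lambda\int\chi(t/\tau)\,\dot a_0(t)\,dt+O(\lambda^2).$$

So the map $\lambda\mapsto y'-y$ is $C$-Lipschitz, and its range contains a fixed interval $[-\delta,\delta]$. The preimage of a subset of that interval has measure at least $1/C$ times the measure of the subset. ∎

*Proof of Theorem 1.* The quantity $I+\epsilon H_I$ always lies in $(0,1)$. Conservation of $H$ then gives the bound on $H_S$. For (3), we may assume $\int\varphi\,d\pi_\beta=0$.

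**Step 1: an invariant measure.** Let $\mathcal T_c$ map the state $x=(X,I)$ at the entrance of a cell with label $c$ to the state at its exit. At both ends $H_I=0$ and $\dot z=1$. Hence $\mathcal T_c$ preserves $H_S+I$ and the Liouville flux $dX\,dI$, and so it preserves $\nu=\nu_{w+1}$.

By Lemma 2(1), the initial distribution is at most $C\nu$. It is therefore enough to start from $\nu$. Norms and scalar products below refer to $L^2(\nu)$.

During the first revolution, the states $x_k$ follow the stationary Markov chain with operator $\mathcal PG=\mathbb E_c\,G\circ\mathcal T_c$. Fix $2\le K\le n$, put $\gamma=1-1/K$, and define

$$G=\sum_{k\ge0}\gamma^k\mathcal P^k\varphi,\qquad D=\langle G,(1-\mathcal P)G\rangle=\tfrac12\mathbb E_c\|G\circ\mathcal T_c-G\|^2.$$

Since $\varphi=G-\gamma\mathcal PG$,

$$\langle\varphi,G\rangle=K^{-1}\|G\|^2+\gamma D.\tag{5}$$

We will show that $\langle\varphi,G\rangle^2\le CD+o(1)$, with $C$ independent of $K$ and $n$.

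**Step 2: past contacts are forgotten.** Let $\Phi_t$ be the flow of $H_S$. Let $t_c$ be the duration of the contact and $I'$ the outgoing momentum. Neither depends on the gap $\ell$. We claim that $G$ is flat, and that

$$G(\mathcal T_c(X,I))-G(\Phi_{t_c+\ell}X,I')\to0\quad\text{in probability}.\tag{6}$$

The series for $G$ converges uniformly, so it suffices to treat $\mathcal P^k\varphi$ for fixed $k$. Outside a set of designs of arbitrarily small probability, Lemma 1 applies and the finitely many widths $\tau$ are bounded below. The forces and the right sides of (2) are then Lipschitz in $z$, $y$ and the positions of the touched particles.

For flatness, compare two runs with $|\delta P(0)|=o(1)$. For (6), compare the true run with one in which the first contact exerts no force on the system, while the thermometer leaves the first cell at the same time and in the same state. In the second comparison the omitted force enters (4), for the later contacts, only through the factor $\zeta_N$.

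In both cases Gronwall's inequality shows that the two thermometer trajectories differ by $o(1)$. Since $\dot z\ge1/2$, the same holds for the values of $I$ at the cell boundaries. This proves the claim.

**Step 3: $D$ controls the dependence of $G$ on the thermometer.** Use $y$ in place of $I$, and define

$$\mathcal V(X,y)=\min_{b\in\mathbb R}\int_{y-\delta}^{y+\delta}|G(X,y')-b|^2dy'.$$

This function is also flat. Since $0\le t_c\le2$, the time $t_c+\ell$ has density $1/3$ on $[3,4]$, whatever the other labels are. From (6), Lemma 3 and Lemma 2(2),

$$\begin{aligned}D&\ge\frac16\int d\nu\int_3^4dt\ \mathbb E_{j,\alpha,\lambda,\tau}|G(\Phi_tX,y')-G(X,y)|^2-o(1)\\&\ge c\int d\nu\int_3^4dt\ \mathcal V(\Phi_tX,y)-o(1)\ =\ c\int\mathcal V\,d\nu-o(1).\end{aligned}\tag{7}$$

The last equality holds because $\Phi_t$ preserves $\nu$.

**Step 4: an inequality in one variable.** Fix $X$. The density of $\pi_\beta$ in the variable $y$ is $\rho(y)\propto I(1-I)e^{-\beta I}$, and its logarithmic derivative is bounded. Since $\varphi$ is bounded and has mean zero, $R(y)=\int_{-\infty}^y\varphi\rho$ satisfies $|R|\le C\min(I,1-I)\le C\rho$.

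Let $y_i=y_0+i\delta$, and let $G_i$ be the mean of $G(X,\cdot)$ on $[y_i,y_{i+1}]$. Summation by parts gives

$$\int\varphi G\rho\,dy=\sum_i\int_{y_i}^{y_{i+1}}\varphi\,(G-G_i)\,\rho\,dy-\sum_iR(y_i)(G_i-G_{i-1}).$$

By the Cauchy-Schwarz inequality, the $i$-th term of each sum is at most $C\rho(y_i)\mathcal V(X,y_i)^{1/2}$ in absolute value. Averaging over $y_0\in[0,\delta]$ yields

$$\Big(\int\varphi G\,d\pi_\beta\Big)^2\le C\int\mathcal V\,d\pi_\beta.$$

Integrate this over $X$ with $\mu_{w+1}$, and apply Lemma 2(3) to $\varphi G$ and to $\mathcal V$. With (7) we obtain $\langle\varphi,G\rangle^2\le CD+o(1)$.

**Step 5: conclusion.** By (5), for large $N$ we have $D\le C$ and $\|G\|^2\le CK$. Write

$$\sum_{k<K}\varphi(I_k)=G(x_0)-G(x_K)+\frac1K\sum_{k<K}\mathcal PG(x_k)+\sum_{k<K}\big[G(x_{k+1})-\mathcal PG(x_k)\big].$$

The last sum is a martingale whose increments have variance at most $2D$. The left side therefore has root mean square at most $3\|G\|+\sqrt{2KD}\le C\sqrt K$. The case $K=1$ is trivial, so (3) holds for $K\le n$.

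For every fixed design, the state at the start of each revolution has law $\nu$. All revolutions therefore obey the same estimate as the first, with the same threshold on $N$. For $K>n$, the triangle inequality bounds the root mean square of the sum by $C(K/n+1)\sqrt n$. This completes (3). ∎

## 3. Results on different systems

One estimate is common to both cases of Lemma 1. Suppose that along the two motions $|\delta(\partial_iV)|\le\sum_jA_{ij}|\delta Q_j|$. Put $b_i(t)=|\delta P_i(0)|+\sum_{k:\,j_k=i}\Pi_k(t)$. Hamilton's equations give

$$|\delta Q_i(t)|\le Lt_0\,b_i(t)+L\int_0^t(t-t')\sum_jA_{ij}|\delta Q_j(t')|\,dt'.$$

By iteration,

$$|\delta Q_i(t)|\le\sum_j\Gamma_{ij}b_j(t),\qquad \Gamma=Lt_0\sum_{r\ge0}\frac{(Lt_0^2A)^r}{(2r)!}.\tag{8}$$

To obtain (4), we need the rows $j_k$ of $\Gamma$ to have bounded sums, and $\Gamma_{j_kj_l}$ to be small for $k\ne l$.

### 3.1 FPU chain

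The difficulty here is that $v''$ is unbounded.

*Proof of Lemma 1 in case (b).* Let $r_i=Q_{i+1}-Q_i$ and $e_i=P_i^2/2+v(r_i)$, with $P_0=P_{N+1}=0$. Let $d_i$ be the distance from $i$ to the nearest touched particle. For $R\ge1$ define

$$U=\sum_i\xi_ie_i,\qquad \xi_i=(1+d_i/R)^{-2}.$$

The equations of motion give

$$\dot U=\sum_i(\xi_i-\xi_{i+1})v'(r_i)P_{i+1}+\sum_kF_kP_{j_k}.$$

We have $|v'|\le Cv^{3/4}$ and $|\xi_i-\xi_{i+1}|\le CR^{-1}\xi_i^{3/4}\xi_{i+1}^{1/2}$. Hölder's inequality then gives

$$|\dot U|\le CR^{-1}U^{5/4}+CU^{1/2},$$

with $C$ independent of $R$.

The mean of $U(X)$ over the choice of particles is at most $3n(u+1)R$. For large fixed $R$, therefore, $U(X)\le R^{3/2}$ with probability at least $1-\eta/2$. The allowed change of momenta leaves $U(0)\le3R^{3/2}$. As long as $U\le4R^{3/2}$, we have $|\dot U|\le CR^{7/8}$. Enlarging $R$ if necessary, this bound on $U$ persists up to $t_0$, for all admissible forces.

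It follows that $e_i\le C(1+d_i)^2$. This bounds the velocities and accelerations of the touched particles. It also gives $r_i^2\le C(1+d_i)$, so (8) holds with a tridiagonal matrix satisfying $A_{ij}\le C(1+d_i)$.

A path of $r$ steps from $j_k$ stays within distance $r$ of it. Hence row $j_k$ of $A^r$ has sum at most $C^rr!$, and the series (8) for that row converges uniformly in $N$. Only terms with $r\ge|j_k-j_l|$ contribute to $\Gamma_{j_kj_l}$. With probability $1-o(1)$ all these distances exceed $\sqrt N$, which proves (4). ∎

For convex $v$, as in [1], and $u>v(0)$, the entropy has the standard form

$$s(u)=\inf_{b>0,\;p}\Big\{bu+\ln\int e^{-b[P^2/2+v(r)]-pr}\,dP\,dr\Big\},$$

and is smooth. Theorem 1 thus holds at every energy per particle above the ground state. The measuring time may depend on $u$, but it does not depend on $N$. The normal modes need not exchange energy: the harmonic chain belongs to case (a) and is covered as well.

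### 3.2 Long-range systems

*Proof of Lemma 1 in case (a).* All row sums of $\Gamma$ are bounded. For $k\ne l$ the mean of $\Gamma_{j_kj_l}$ is thus at most $C/N$. By Markov's inequality, (4) holds with $\zeta_N=N^{-1/2}$ and probability $1-o(1)$.

The Hessian of $H_S$ has operator norm at most $L$. Since $H_S\ge0$, this implies

$$|\nabla H_S|^2\le2LH_S.\tag{9}$$

Along the undriven motion from $X$ we also have $|d\nabla H_S/dt|\le L|\nabla H_S|$. Consequently

$$\sum_i\sup_{t\le t_0}\big[g'(P_i)^2+(\partial_iV)^2\big]\le CN.$$

With probability at least $1-\eta/2$, the terms with $i=j_k$ are bounded by a constant. By Gronwall's inequality, any driven motion stays at a bounded Euclidean distance from the undriven one, so the same bounds hold for it. They control $\dot Q_i=g'(P_i)$ and $\ddot Q_i=g''(P_i)\dot P_i$. ∎

The generalized Hamiltonian mean field model of [1] has

$$V=N\Big[\frac{J_0}2(1-\mu^2)+\frac{K_0}4(1-\mu^4)\Big],\qquad \mu=\Big|\frac1N\sum_je^{iQ_j}\Big|.$$

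It satisfies (a) with $A_{ij}=C(\delta_{ij}+1/N)$, and its entropy is known from large deviation theory [18]. Theorem 1 shows that the reading is the microcanonical temperature also where the specific heat is negative. Only the energies at which that temperature jumps are excluded.

Case (a) also shows that the rate in (3) is optimal.

**Proposition.** *Let the system consist of uncoupled unit harmonic oscillators. Take any thermometer attached to $n$ of them, chosen and prepared independently of the system's state. For one of the inverse temperatures $\beta$ and $\beta(1+n^{-1/2})$, its estimate errs by at least $\beta/(2\sqrt n)$ with probability at least $1/4-o(1)$.*

*Proof.* The whole history of the thermometer depends on the system only through the initial data of those $n$ oscillators. As $N\to\infty$, their law converges in total variation to the canonical one. The relative entropy of the two canonical laws is $n[n^{-1/2}-\ln(1+n^{-1/2})]\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. The two probabilities of error therefore add up to at least $1/2-o(1)$. ∎

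### 3.3 Systems with negative temperature

The rotator chain of [1] is

$$H_S=\sum_i(1-\cos P_i)+\frac{J_0}{2N}\sum_{i,j}[1-\cos(Q_i-Q_j)]+K_0\sum_i[1-\cos(Q_i-Q_{i-1})].\tag{10}$$

It belongs to case (a). Its energy per particle is a continuous function of finitely many empirical means, so its entropy exists by the large deviation principle for Markov chains and contraction [19]. In [1] the term with $J_0$ was added to avoid slow exchange of energy. Theorem 1 holds without it, and even in the integrable case $J_0=K_0=0$.

The thermometer (1) has bounded energy. We now replace it by two ordinary oscillators:

$$H_T=\sum_{a=1}^2\frac{p_a^2+\omega_a^2q_a^2}{2},\qquad H_I=\sum_{k=0}^{n-1}W_k(q_1,q_2)\cos(Q_{j_k}-\alpha_k).\tag{11}$$

Here $\omega_1=\Omega+\omega$ and $\omega_2=\Omega$, with $\Omega$ large. The potentials $W_k$ are smooth, compactly supported functions of $x_a=\sqrt{\omega\omega_a}\,q_a$. As functions of these variables they do not depend on $\Omega$ or $N$.

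Let $J_1,J_2$ be the actions and $J=J_1+J_2$. The oscillators start, independently of the system, in the shell $|\omega J-1|\le\Omega^{-1/2}$. Their density there is at most a fixed multiple $M$ of the uniform one. The reading is the usual temporal average of a kinetic energy,

$$\mathcal R_t=\frac{\omega}{\omega_1}\,\frac1t\int_0^tp_1^2\,dt'.$$

**Theorem 2.** *Let $u$ be regular, with $\beta$ of either sign or zero, and let $\eta>0$. There are $\epsilon$, $n$, a random design $(\omega,W_k,j_k,\alpha_k)$ and constants $t_*,c>0$ with the following property. For all sufficiently large $\Omega$ and $N$, and each $t\in[t_*,c\Omega]$, with probability at least $1-\eta$,*

$$|\mathcal R_t-m(\beta)|\le\eta\qquad\text{and}\qquad\sup_{t'\le t}|H_S(t')-H_S(0)|\le2.$$

*For the chain (10), $c\Omega$ can be replaced by $\Omega^r$, for any fixed $r$. One design can serve any finite list of systems and energies.*

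The proof is in Appendix B. The mechanism is visible in the identity $H_T=\Omega J+\omega J_1$. For large $\Omega$, the total action $J$ is an adiabatic invariant. The system can then exchange only the energy $I=\omega J_1$, which lies between 0 and about 1. In effect the oscillators form a spin, as in Schwinger's representation [20].

The entropy argument of [1] remains valid for a final state in which all available energy has been shared. Theorem 2 shows that a correct and steady reading is reached much earlier. The time $t_*$ is independent of $\Omega$, while the lifetime of the reading grows without bound with $\Omega$. This is the separation of time scales that Ramsey required of the negative-temperature system itself [21].

## 4. Conclusions

We have proved that a single mechanical thermometer measures $s'(u)$ for FPU chains, long-range systems and systems at negative temperature. Its scale is independent of the system, its disturbance is bounded, and its error has the optimal dependence on the number of particles touched. The proof uses Liouville's theorem, the existence of the entropy and the weak mutual influence of a few particles. We have also shown that a thermometer with unbounded energy and a quadratic kinetic term can read a negative temperature for as long as desired.

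These theorems concern the thermometers (1) and (11). They do not settle whether the chains simulated in [1] thermalize. Singular potentials are not covered, and we have not tracked how the constants grow as $u$ approaches the ground state.

## Appendix A: Equilibrium properties of a thin energy shell

We prove Lemma 2.

*Few states lie outside $\Lambda$.* By the exponential Chebyshev inequality, the states with $H_S\le(u+1)N$ that are not in $\Lambda$ have volume at most

$$e^{(u+2+L)N}\left(\frac{\int e^{-g-\min(1,g'^2)/\kappa}\,dP}{\int e^{-g}\,dP}\right)^N.$$

The ratio tends to zero with $\kappa$, because $g'\ne0$ almost everywhere. Fix $\kappa$ so that this volume is at most $e^{N(s(u)-1)}$.

*Moving between shells.* Following Rugh [13], put $\sigma=\sum_ig'(P_i)^2$ and consider the flow $\Psi_x$ defined by

$$dP_i/dx=g'(P_i)/\sigma$$

at fixed $Q$. It raises $H_S$ by $x$, and its speed is $\sigma^{-1/2}$. Since $|d\sigma/dx|\le2L$, an orbit starting in $\Lambda$ has $\sigma\ge\kappa N/2$ for $|x|\le\kappa N/(4L)$.

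In that range the divergence of the flow is $b+O(1/N)$, where $b=\sum_ig''(P_i)/\sigma$. The function $b$ is bounded. Also $db/dx=O(1/N)$, because $|\sum_ig'''g'|\le L\sqrt{N\sigma}$. Hence

$$\ln\det D\Psi_x(X)=b(X)\,x+O\big((|x|+x^2)/N\big).\tag{A.1}$$

*A thin shell has the full entropy.* Let $\Sigma=\{a\le H_S-Nu\le a'\}$, with fixed $a<a'$. For small $\delta$, the part of $\Lambda$ with $|H_S/N-u|\le\delta$ has volume at least $e^{N(s(u)-o(1))}$. It is covered by $O(N)$ shells of thickness $a'-a$. Move the largest piece into $\Sigma$ with $\Psi_x$. By (A.1), its volume is multiplied by at least $e^{-C\delta N}$. Since $\delta$ is arbitrary,

$$|\Sigma|\ge e^{N(s(u)-o(1))}.$$

In particular $\Lambda$ occupies a fraction $1-o(1)$ of $\Sigma$.

*The function $b$ concentrates at $\beta$.* Let $\Sigma^\pm$ be the part of $\Sigma\cap\Lambda$ where $\pm(b-\beta)\ge\eta$. Its image under $\Psi_{\pm\delta N}$ has volume at most $e^{N(s(u\pm\delta)+o(1))}$. By (A.1),

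$$N^{-1}\ln|\Sigma^\pm|\le s(u\pm\delta)\mp\beta\delta-\eta\delta+C\delta^2+o(1).$$

As $\beta=s'(u)$, the right side is below $s(u)$ by a fixed amount for small $\delta$ and large $N$. Thus $b\to\beta$ in probability on every such shell.

*Conclusion.* Fix $x$, and apply the last two results to $\Sigma_w$ and to the shell shifted by $x$. Up to fractions $o(1)$ of both shells, $\Psi_x$ is a bijection between them. Its Jacobian is $e^{\beta x}(1+o(1))$, and it displaces the momenta by $O(N^{-1/2})$. Finitely many shifted shells cover $\Sigma_{w'}$, which gives part 1.

Taking $x=-I$, we find for a flat $\mathcal F$

$$\frac1{|\Sigma_w|}\int_{|H_S+I-Nu|\le w}\mathcal F(X,I)\,dX=e^{-\beta I}\int\mathcal F(X,I)\,d\mu_w+o(1).$$

Integrate over $I$ by dominated convergence, and divide by the same formula for $\mathcal F=1$. This gives part 3. The $X$-marginal of $\nu_w$ is at most $C\mu_{w+1}$, which gives part 2. ∎

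*Regular energies.* Differentiability was used only for the concentration of $b$. Without it, (A.1) applied to $\Sigma\cap\Lambda$ gives $s(u\pm\delta)\ge s(u)-C\delta$. The constants can therefore be chosen locally uniformly in $u$, and $s$ is locally Lipschitz. Applying the Cauchy-Schwarz inequality to the two Jacobians gives

$$s(u+\delta)+s(u-\delta)\ge2s(u)-C\delta^2.$$

So $s(u)+Cu^2/2$ is locally convex, and $s$ is differentiable outside a countable set.

## Appendix B: The thermometer made of two oscillators

We prove Theorem 2.

**Step 1: a symmetric ring.** Take a design as in Section 2.2, and define $\omega$ by $\pi/\omega=\sum_k(\tau_k+\ell_k)$. Lay the cells on $[0,\pi/\omega]$. Complete them to a ring of length $2\pi/\omega$ by replacing $f_k$ with

$$\tilde f_k(z,I)=f_k(z,I)+f_k(-z,I).$$

Start with $X$ uniform in $\Sigma_{w+2}$ and $(z,I)$ uniform. We claim that, for $3\le t_0\le n$,

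$$\limsup_{N\to\infty}\mathbb E\Big|\frac1{t_0}\int_0^{t_0}I\,dt-m(\beta)\Big|\le C\Big(\epsilon+\frac{t_0}n\Big)+\frac{C_\epsilon}{\sqrt{t_0}},\tag{B.1}$$

where $C$ is independent of $\epsilon$, and both constants are independent of $t_0$ and $n$.

The first entrance into a contact occurs within time 10. Liouville measure is flux times time. Hence, for every design, the joint law of the entrance state and of the contact entered is at most $C$ times the product of $\nu_{w+3}$ and the uniform law on the $2n$ contacts.

Work under this product law, and put $K=\lfloor t_0/3\rfloor$. Except with probability $O(K/n)$, the next $K$ contacts and their following gaps avoid the two mirror points. They are then independent cells with the law of Section 2.2, because $\chi$ is symmetric.

By (2), crossing cell $k$ takes time $\tau_k+\ell_k+O(\epsilon)$, during which $I=I_k+O(\epsilon)$. The length $\tau_k+\ell_k$ has mean 3 and is independent of the past. Replacing it by 3, both in the elapsed time and in the integral, produces martingale errors of size $\sqrt K$. Thus

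$$\int_0^{t_0}(I-m(\beta))\,dt=3\sum_{k<K}(I_k-m(\beta))+O(\epsilon t_0+\sqrt{t_0})$$

in mean absolute value. Step 5 of the proof of Theorem 1 now gives (B.1).

Choosing $\epsilon$, then $t_0$, then $n$, we make (B.1) as small as we wish. We also condition the design on $\tau_k\ge1/(2n)$ for all $k$, which at most doubles the bound.

**Step 2: the potentials.** Write $x_a=\sqrt{2\omega J_a}\cos\theta_a$. With $I=\omega J_1$ and $z=(\theta_1-\theta_2)/\omega$, the pairs $(z,I)$ and $(\theta_2,J)$ are canonical. The total Hamiltonian is

$$H=\Omega J+h,\qquad h=H_S+I+\epsilon H_I.$$

A bar will denote the average along the flow of $J$, which advances both angles equally.

At $\omega J=1$, the variables $(z,I)$ are coordinates on the unit sphere,

$$\mathbf S=\big(2\sqrt{I(1-I)}\cos\omega z,\ 2\sqrt{I(1-I)}\sin\omega z,\ 2I-1\big).$$

Each $\tilde f_k$ is $S_1^2+S_2^2$ times a smooth even function of the azimuth. It is therefore even in $S_2$ and has a Lipschitz gradient, also at the poles. So it can be approximated in $C^1$ by polynomials even in $S_2$, that is, by polynomials in $S_1,S_3$. The degrees and coefficients can be bounded uniformly over our designs, since the second derivatives of $\tilde f_k$ are uniformly bounded.

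For every angle $\psi$ and integer $r\ge0$,

$$\overline{(x_1\cos\psi+x_2\sin\psi)^{2r}}=4^{-r}\binom{2r}{r}\,(1+S_3\cos2\psi+S_1\sin2\psi)^r.$$

The right sides span all polynomials in $S_1,S_3$. We can thus choose polynomials $W_k(x_1,x_2)$ whose averages are arbitrarily close to $\tilde f_k$ in $C^1$. We cut them off smoothly outside $x_1^2+x_2^2\le4$, which changes nothing for $\omega J\le2$.

By Lemma 1 and Gronwall's inequality, the motion generated by $\bar h$ at $\omega J=1$ is then arbitrarily close to that of Step 1 on $[0,t_0]$, with arbitrarily high probability. The constants in this comparison do not depend on the polynomials. Indeed, the averaged forces are bounded by 1, and only the Lipschitz constant of the equations of Step 1 is needed. We now fix the $W_k$.

**Step 3: averaging.** We use the variables $x_a$ and $\sqrt{\omega/\omega_a}\,p_a$, in which $h$ and the Poisson bracket do not depend on $\Omega$. For a smooth function $B$, integration along the flow of $J$ gives a smooth $\hat B$ with $\{\hat B,J\}=B-\bar B$. Along the true motion,

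$$B-\bar B=\frac1\Omega\Big(\frac{d\hat B}{dt}-\{\hat B,h\}\Big).\tag{B.2}$$

Let $\varrho$ be the uniform distribution on $\Sigma_{w+2}\times\{|\omega J-1|\le2\Omega^{-1/2}\}$. Extend $\mathbf S$ to all $J$ as a vector of quadratic forms, so that $|\mathbf S|=\omega J$.

Apply (B.2) to the components of $d\mathbf S/dt$, to the forces $F_k$, and to $(\omega/\omega_1)p_1^2$, whose average is $I$. Lemma 1 bounds the velocities that appear on the right. Replacing these functions by their averages therefore changes their time integrals on $[0,t_0]$ by $O(1/\Omega)$.

By (4) and Gronwall's inequality, the true motion started from $\varrho$ stays within $O(\Omega^{-1/2})$ of the averaged motion started from $\mathbf S/|\mathbf S|$. This holds with arbitrarily high probability. Under $\varrho$, the vector $\mathbf S/|\mathbf S|$ is uniform on the sphere, as Step 1 requires. Combining the three steps, for any prescribed $\eta'$ we can arrange that

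$$\mathbb E_\varrho\min\big(1,|\mathcal R_{t_0}-m(\beta)|\big)\le\eta'\tag{B.3}$$

for all large $\Omega$ and $N$.

**Step 4: long times.** Return to the initial conditions of Theorem 2. Let $t_e$ be the first time at which $|\bar h-\bar h(0)|=1/2$.

Before $t_e$, conservation of $H$ and the boundedness of $h-\bar h$ give $|J-J(0)|\le C/\Omega$. If the approximation in Step 2 is close enough, we also have $I+\epsilon\bar H_I\in[-1/8,9/8]$. Therefore $|H_S-H_S(0)|\le2$, and the state remains in the support of $\varrho$.

By Liouville's theorem, for every design the law of the state at time $t$, restricted to the event $t_e>t$, is at most $C_0\varrho$. Here

$$C_0=2M\,|\Sigma_{w+2}|/|\Sigma_w|$$

is bounded and independent of the design. Divide $[0,t]$ into intervals of length $t_0$ and apply (B.3) to each. The integrand of $\mathcal R_t$ is bounded before $t_e$, so

$$\mathbb E\big[\,|\mathcal R_t-m(\beta)|\,;\ t_e>t\,\big]\le C\,(C_0\eta'+t_0/t),\tag{B.4}$$

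with a numerical constant $C$.

It remains to bound $t_e$ from below. The function $B=d\bar h/dt=\{\bar h,h\}$ has average $\{\bar h,\bar h\}=0$. Both $B$ and $\hat B$ are affine in the velocities $\dot Q_{j_k}$, with smooth bounded coefficients. Hence (B.2) gives, for $t\le t_e$,

$$|\bar h(t)-\bar h(0)|\le\frac C\Omega\Big(Z(0)+\int_0^tZ\,dt'\Big),\qquad Z=1+\sum_k\big(\dot Q_{j_k}^2+|\partial_{j_k}V|\big).$$

For the boundary term we used $|\ddot Q_{j_k}|\le CZ$.

Averaging over the choice of particles gives $\mathbb E_\varrho Z\le C$. This follows from (9) in case (a), and from $|v'|\le Cv$ in case (b). Domination by $C_0\varrho$ and Markov's inequality yield

$$\mathrm{Prob}(t_e\le t)\le C(1+t)/\Omega.$$

Together with (B.4), this proves the theorem for $t_*\le t\le c\Omega$, on taking $\eta'$ small, $t_*/t_0$ large and $c$ small. Each parameter only had to be small or large enough, given the earlier ones. A finite list of systems can therefore be treated at once.

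**Step 5: the rotator chain.** For (10) and every $r\ge1$,

$$\max_{i_1}\sum_{i_2,\dots,i_r}\sup_X|\partial_{i_1}\cdots\partial_{i_r}H_S|\le C_r,\tag{B.5}$$

where the derivatives run over all canonical variables.

Let $\mathcal A$ be the class of functions on $\{\omega J\le2\}$ for which $\sum_{i_1,\dots,i_r}\sup|\partial_{i_1}\cdots\partial_{i_r}B|$ is bounded uniformly in $N$, for every $r\ge0$. It contains $I$, $J$ and $H_I$. It is closed under Poisson brackets and under $B\mapsto\bar B$ and $B\mapsto\hat B$. By (B.5), it is also closed under $B\mapsto\{B,H_S\}$.

We can therefore carry out the usual normal form construction [16] inside $\mathcal A$. At stage $r$, let $\Omega^{1-r}B$ be the term of that order in the transformed Hamiltonian. The Lie transform generated by $\Omega^{-r}\hat B$ replaces $B$ by $\bar B$, and adds only terms of higher order with coefficients in $\mathcal A$. The resulting formal series commutes with $J$.

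Transforming $\Omega J$ back and subtracting it from $H$, we obtain a formal constant of motion

$$\bar h+\sum_{r\ge1}\Omega^{-r}B_r,\qquad B_r\in\mathcal A.$$

Its truncation at order $r$ has time derivative exactly $\Omega^{-r}\{B_r,h\}$. Hence, for $t\le t_e$,

$$|\bar h(t)-\bar h(0)|\le C_r(\Omega^{-1}+t\,\Omega^{-r}),$$

uniformly in $N$. For large $\Omega$ this forces $t_e>\Omega^{r-1}$ for every allowed initial condition. Since $r$ is arbitrary, (B.4) completes the proof. ∎
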